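\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\brac}[1]{\left( #1\right)}
\newcommand{\cQ}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{On a density theorem for fractions with arbitrary numerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attach to each $n\in\bbn$ an arbitrary reduced fraction $a_n/n$. We show that every set of upper density greater than $\log 2$ has a non-empty finite subset $S$ for which $\sum_{n\in S}a_n/n$ is an integer, and that $\log 2$ is best possible. If $\abs{a_n}\leq n^\theta$ with $0\leq\theta\leq 1/2$, the sharp threshold is $-\log(1-\theta)$. One may also require $\sum_{n\in S}1/n\leq 1+\epsilon$, so the endpoint $\theta=0$ contains Bloom's density theorem for unit fractions. We also solve the corresponding finite extremal problems asymptotically, and prove an inverse theorem for families of fractions with no integer subsum.
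\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Graham \cite{ErGr} asked whether every large set of integers must contain the denominators of some unit fractions adding up to $1$. Croot \cite{Cr} showed that this is so for one of the classes in any finite colouring of $\{2,3,\ldots\}$, and Bloom \cite{Bl} showed that density alone is enough.

\begin{theorem}[Bloom \cite{Bl}]\label{th-bloom}
Every set of positive upper density has a finite subset $S$ with $\sum_{n\in S}\frac1n=1$.
\end{theorem}

In this paper we determine how much of this phenomenon is due to the numerators being $1$, and how much to the denominators alone. Suppose that each $n\in A\subset\bbn$ comes with a \emph{numerator} $a_n$, by which we always mean an integer coprime to $n$. The numerators are prescribed in advance, and we have no control over them. A non-empty finite $S\subset A$ is \emph{integral} if
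\[\sum_{n\in S}\frac{a_n}{n}\in\bbz,\]
and $A$ is \emph{free} if it has no integral subset. Write $R(S)=\sum_{n\in S}\frac1n$. When all the numerators are $1$, the integral sets with $R(S)<2$ are exactly the solutions of $R(S)=1$.

We measure the numerators by a bound $\abs{a_n}\leq n^\theta$, where $0\leq\theta\leq1$. Only $a_n$ modulo $n$ matters, so $\theta=1$ imposes no restriction. Let $P(n)$ be the largest prime factor of $n$, and put
\[\theta^*=\min(\theta,\tfrac12)\quad\textrm{and}\quad\delta(\theta)=-\log(1-\theta^*).\]
Our first result identifies $\delta(\theta)$ as the exact density threshold.

\begin{theorem}\label{th-dens}
Let $0\leq\theta\leq1$ and $\epsilon>0$, and let $A\subset\bbn$ have numerators $\abs{a_n}\leq n^\theta$. Suppose that $A$ has upper density greater than $\delta(\theta)$ or, more generally, that $\{n\in A:P(n)\leq n^{1-\theta^*}\}$ has positive upper density. Then $A$ has an integral subset $S$ with $R(S)\leq1+\epsilon$.

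On the other hand, there is a free set of density $\delta(\theta)$ with numerators $\abs{a_n}\leq n^\theta$.
\end{theorem}

The threshold thus rises continuously from $0$, where we recover Theorem~\ref{th-bloom}, to $\log2$ at $\theta=1/2$, and larger numerators make no further difference. The integers with $P(n)\leq n^{1/2}$ have positive density, so Croot's colouring theorem survives with no assumption on the numerators at all.

\begin{corollary}
For any numerators, any finite colouring of $\{2,3,\ldots\}$, and any $\epsilon>0$, there is a monochromatic integral set $S$ with $R(S)\leq1+\epsilon$.
\end{corollary}

In particular, however one chooses a primitive $n$th root of unity $\zeta_n$ for each $n$, some non-empty monochromatic product of distinct $\zeta_n$ equals $1$.

There are two natural finite versions of the problem, and we obtain asymptotic formulae for both.

\begin{theorem}\label{th-quant}
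Fix $0\leq\theta\leq1$ and let $\sigma=1-\delta(\theta)$. As $A$ ranges over the free subsets of $\{1,\ldots,N\}$, with all possible numerators $\abs{a_n}\leq n^\theta$,
\begin{equation}\label{eq-rec}
\max R(A)=\delta(\theta)\log N+O((\log\log N)^2)
\end{equation}
and
\begin{equation}\label{eq-card}
\max\abs{A}=\brac{1-\sigma e^{-1/\sigma}+o(1)}N.
\end{equation}
Both upper bounds remain true if we forbid only the integral $S$ with $R(S)<2$.
\end{theorem}

For unrestricted numerators the constant in \eqref{eq-card} is $0.9882\ldots$. The closest earlier results, which concern $a_n=1$, are due to Liu and Sawhney \cite{LiSa}. For sets with no solution to $R(S)=1$ they obtained the constant $1-1/e$ in \eqref{eq-card}, and they improved the quantitative bound of \cite{Bl} to $R(A)\leq(\log N)^{4/5+o(1)}$. In that case \eqref{eq-rec} reduces to its error term, and an example of Pomerance (see \cite[Appendix A]{Bl}) shows that this then has the correct order. For $\theta>0$ we know of no earlier non-trivial upper bound in either problem.

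Finally, we describe the free sets themselves, for any numerators. The simplest way to keep a sum away from the integers is to stop its largest prime from cancelling. Apart from a set of reciprocal sum $O((\log\log N)^2)$, nothing else can happen. Here $\norm{x}$ is the distance from $x$ to the nearest integer, and $\overline m$ is the inverse of $m$ modulo the denominator of the fraction in which it appears.

\begin{theorem}\label{th-inv}
Let $N$ be sufficiently large. Suppose that $A\subset\{1,\ldots,N\}$, with arbitrary numerators, has no integral subset $S$ with $R(S)<2$. Then there is a set $E\subset A$ with $R(E)\ll(\log\log N)^2$, and for each prime $p$ a set $T_p$ of at most $2(\log N)^2$ non-zero residues modulo $p$, such that every $n\in A\backslash E$ has the form $pm$ with $p=P(n)\nmid m$ and
\begin{equation}\label{eq-inv}
\norm{\frac{ta_n\overline m}{p}}\leq\frac{(\log N)^{13}}{m}\quad\textrm{for some }t\in T_p.
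\end{equation}
Conversely, any set with the property just asserted of $A\backslash E$ is a union of $O((\log N)^{16})$ free sets.
\end{theorem}

In the language of zero-sum theory, a free set is a zero-sum free sequence in $\mathbb{Q}/\bbz$ whose terms have distinct orders, and $R$ is the cross number. Lemke and Kleitman \cite{LeKl} found a zero-sum of cross number at most $1$ among any $Q$ elements of a cyclic group of order $Q$. Girard \cite{Gi} bounded the cross number of a zero-sum free sequence in such a group by $2\omega(Q)$. For us $Q$ may be as large as the lowest common multiple of $1,\ldots,N$, and then these general results give nothing.

\subsection*{Comparison to the method of Croot and Bloom}
The proofs in \cite{Cr,Bl,LiSa} apply the circle method to a random subsum. A frequency $h$ is damped according to the size of $\sum\norm{ha_n/n}^2$, and when $a_n=1$ the undamped frequencies are explicit and make a positive contribution. This breaks down for general numerators. If $N^{1/3+\epsilon}<p<N^{1/2-\epsilon}$, the numerators can be chosen so that a frequency of order $p$ has $\norm{ha_n/n}=1/p$ at every multiple $n$ of $p$. The sum of squares is then at most $N/p^3=o(1)$, and a random subsum is far from equidistributed at $p$. The sum of \emph{first} powers, however, is about $N/p^2$, which is still large.

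We therefore study the set of all subsums rather than their distribution. The main new tool, Lemma~\ref{lem-cover}, shows that this set grows rapidly provided few frequencies have a small sum of first powers. We count such frequencies by recovering them from their residues modulo a small random set of integers.

Several ingredients are borrowed. The sets $A_q$, the weights $R(A;q)$, and the practice of pruning until these weights are large come from \cite{Cr,Bl}. Growing a set of subsums by adding elements under which it is far from invariant goes back to Erd\H{o}s and Heilbronn \cite{ErHe} and Olson \cite{Ol}, and Lemma~\ref{lem-coset} is a relative form of Chowla's addition theorem \cite{Ch}. We find expanding subfamilies by an extremal choice in the manner of Koml\'os and Szemer\'edi \cite{KoSz}. Using a count of frequencies to control a random sample is analogous to Karger's treatment of cuts \cite{Ka}. Our constructions, like that of Pomerance, exploit the largest prime factor.

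\subsection*{Structure of the paper}
Section~\ref{sec-main} reduces the upper bounds in all of our theorems to Proposition~\ref{prop-main}. Sections~\ref{sec-cover} and~\ref{sec-tech} supply the tools for its proof, which is completed in Section~\ref{sec-iter}. The matching constructions, and the converse in Theorem~\ref{th-inv}, are in Appendix~\ref{app}. We have made no attempt to optimise the exponents of $\log N$.

\section{The main technical proposition}\label{sec-main}

From now on $N$ is sufficiently large, $L=\log N$, and $\ell=\log\log N$. The letter $p$ denotes a prime and $q$ a prime power. The remaining notation is collected in Table~\ref{tab}; the set $V_A$ depends on a parameter $y$, which will always be specified.

\renewcommand{\arraystretch}{1.4}
\begin{table}[h]
\centering
\caption{Notation}\label{tab}
\begin{tabular}{|c|c|}
\hline
$Z_d$ & the subgroup $\frac1d\bbz/\bbz$ of $\mathbb{Q}/\bbz$\\
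$\Sigma(A)$ & $\{\sum_{n\in S}a_n/n \bmod 1:S\subset A\}$, allowing $S=\emptyset$\\
$A_q$ & $\{n\in A:q\mid n\textrm{ and }(q,n/q)=1\}$\\
$\cQ_A$ & $\{q:A_q\neq\emptyset\}$\\
$R(A;q)$ & $qR(A_q)$\\
$V_A$ & the primes $p>y$ dividing some element of $A$\\
\hline
\end{tabular}
\end{table}

We use Mertens' estimates (see \cite[Chapter 2]{MV}) freely, along with the facts that $\omega(n)\leq L$ for $n\leq N$ and that, for any $U\subset\bbn$,
\begin{equation}\label{eq-mult}
R(\{n\leq N:u\mid n\textrm{ for some }u\in U\})\leq2L\,R(U).
\end{equation}
Mertens' estimates give the first case of Dickman's theorem,
\begin{equation}\label{eq-dick}
\#\{n\leq x:P(n)>x^{1-\theta^*+o(1)}\}=(\delta(\theta)+o(1))x.
\end{equation}
With $\beta=\theta^*/(1-\theta^*)$ they also give, after splitting the sum at $N^{1-\theta^*}$,
\begin{equation}\label{eq-beta}
\sum_{p\leq N}\frac1p\log\min(N/p,p^\beta)=\delta(\theta)L+O(1).
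\end{equation}

An element $n=qu\in A_q$ is \emph{$(q,t)$-short} if
\[\norm{\frac{ta_n\overline u}{q}}\leq\frac{L^{13}}{u}.\]
We call $A$ \emph{dispersed} if, for every $q\in\cQ_A$ and every $t\not\equiv0\pmod q$, the sum of $q/n$ over the $(q,t)$-short $n\in A_q$ is at most $1/L$. Subsets of a dispersed set are dispersed.

\begin{proposition}\label{prop-main}
Let $y\geq L^{30}$. Suppose that $B\subset\{1,\ldots,N\}$ has $R(B)\geq1/L$, and that
\begin{enumerate}
\item $B$ is dispersed,
\item $R(B;q)\geq2/L$ for all $q\in\cQ_B$,
\item every $n\in B$ has a prime factor greater than $y$, and
\item for every partition $V_B=U\sqcup U'$, the elements of $B$ with prime factors in both parts have reciprocal sum at least $\min(R(U),R(U'))/L$.
\end{enumerate}
Let $Q$ be the lowest common multiple of $B$. There are disjoint $C_1,C_2,B'\subset B$ with $R(B\backslash B')\leq1/L$ such that, for any integer $D\geq1$, any $T\subset B'$, and $i\in\{1,2\}$, the image of $\Sigma(C_i\cup T)$ in $Z_Q/Z_{(D,Q)}$ has density at least
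\[\min\brac{1,\sum_{n\in T}\frac{(n,D)}{n}}.\]
\end{proposition}

Conditions (1) and (2) rule out an obstruction at a single prime power. Conditions (3) and (4) prevent $B$ from splitting into essentially unrelated problems. With $D=1$, the conclusion says that once a very small reserve $C_i$ has been spent, each further element $n$ is worth a proportion $1/n$ of the whole group. This is essentially best possible, because for unit fractions every subsum over $C_i\cup T$ lies in $[0,R(T)+1/L]$.

\begin{corollary}\label{cor-main}
If $B$ is as in Proposition~\ref{prop-main} and $R(B)\geq1+2/L$, then $B$ has an integral subset $S$ with $R(S)\leq1+2/L$.
\end{corollary}
\begin{proof}
Every element of $B$ exceeds $L^{30}$, and $R(B')\geq1+1/L$. We can thus choose $n_0\in B'$ and $T\subset B'\backslash\{n_0\}$ with $1\leq R(T)\leq1+L^{-30}$. Then $\Sigma(C_1\cup T)=Z_Q$ contains $-a_{n_0}/n_0$, so some subset of $\{n_0\}\cup C_1\cup T$ containing $n_0$ is integral.
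\end{proof}

We now assume Proposition~\ref{prop-main} and derive the theorems from it, taking them in reverse order.

\subsection{Proof of Theorem~\ref{th-inv}}

We first show that conditions (2)--(4) can be arranged by passing to a subset.

\begin{lemma}\label{lem-sparse}
There is an absolute constant $C$ such that every dispersed $A\subset\{1,\ldots,N\}$ with $R(A)\geq C\ell^2$ has an integral subset $S$ with $R(S)\leq1+2/L$.
\end{lemma}
\begin{proof}
Let $y=L^{30}$. The integers with no prime factor greater than $y$ have reciprocal sum $O(\ell)$, and we remove them from $A$. Note that $R(V_A)\leq\ell$ and $R(\cQ_A)\leq2\ell$. If $A'\subset A$ has $R(V_{A'})\leq1$ then
\begin{equation}\label{eq-small}
R(A')\leq\prod_{p\leq y}\brac{1-\frac1p}^{-1}\Bigg(\prod_{p\in V_{A'}}\brac{1-\frac1p}^{-1}-1\Bigg)\leq\frac\lambda2R(V_{A'}),
\end{equation}
where $\lambda=C_0\ell$ for a suitable absolute constant $C_0\geq1$. Let $f(x)=x+x^2/\ell$, and for $B\subset A$ define
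\[\Phi(B)=R(B)-\frac2LR(\cQ_B)-\lambda f(R(V_B)).\]
If $C$ is large then $\Phi(A)>0$. Let $B\subset A$ be minimal under inclusion subject to $\Phi(B)>0$. Since $R(B)>\lambda R(V_B)$, the bound \eqref{eq-small} forces $R(V_B)>1$, and hence $R(B)>\lambda>2$. By Corollary~\ref{cor-main} it is enough to check conditions (2) and (4).

For $q\in\cQ_B$ we have
\[0<\Phi(B)-\Phi(B\backslash B_q)\leq R(B_q)-\frac{2}{Lq},\]
which gives (2). For (4), let $V_B=U\sqcup U'$, where $x=R(U)$ and $x'=R(U')$ satisfy $0<x\leq x'$. Write $B[U]$ for the set of $n\in B$ all of whose prime factors greater than $y$ lie in $U$. The sets $B[U]$ and $B[U']$ are disjoint proper subsets of $B$, and we must bound $R(B)-R(B[U])-R(B[U'])$ from below. From $\Phi(B)>0\geq\Phi(B[U'])$ we get
\[R(B)-R(B[U'])\geq\lambda\brac{f(x+x')-f(x')}=\lambda f(x)+2\lambda xx'/\ell.\]
If $x\leq1$ then $R(B[U])\leq\lambda x/2$ by \eqref{eq-small}. If $x>1$ then we instead use $\Phi(B[U])\leq0$, which gives $R(B[U])\leq4\ell/L+\lambda f(x)$. In either case $R(B)-R(B[U])-R(B[U'])\geq x$, which proves (4).
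\end{proof}

Let $E_0$ be the set of $n\leq N$ for which there is a prime power $q\neq P(n)$ with $q\mid n$, $(q,n/q)=1$, and $n/q\leq qL^{13}$. If $t\not\equiv0\pmod q$ then $\norm{ta_n\overline u/q}\geq1/q$. For such $t$, therefore,
\begin{equation}\label{eq-top}
n\notin E_0\textrm{ is }(q,t)\textrm{-short}\quad\Longrightarrow\quad q=P(n)\textrm{ and }n/q\leq qL^{13}.
\end{equation}

\begin{lemma}\label{lem-e0}
$R(E_0)\ll\ell^2$.
\end{lemma}
\begin{proof}
The non-prime $q$ contribute $\ll\sum\log(qL)/q\ll\ell$. If $q=p$ is prime then $n=pp'v$, where $p'=P(n)\in(p,pL^{13}]$ and $v\leq L^{13}$. The sum of $1/p'$ is $O(\log\ell)$ if $p\leq L$, and $O(\ell/\log p)$ otherwise. These $n$ therefore contribute
\[\ll\ell\Bigg(\sum_{p\leq L}\frac{\log\ell}{p}+\sum_{p>L}\frac{\ell}{p\log p}\Bigg)\ll\ell(\log\ell)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of the direct part of Theorem~\ref{th-inv}]
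Begin with $A\backslash E_0$, and with every $T_p$ empty. As long as there are a prime $p$ and $t\not\equiv0\pmod p$ for which the remaining $(p,t)$-short elements have $\sum p/n>1/L$, remove these elements and add $t$ to $T_p$. By \eqref{eq-mult} this happens at most $2L^2$ times for each $p$. By \eqref{eq-top} every element removed satisfies \eqref{eq-inv} with $p=P(n)$, and the set $A^*$ left at the end is dispersed. Lemma~\ref{lem-sparse} gives $R(A^*)\ll\ell^2$, and we take $E=(A\cap E_0)\cup A^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-quant}}

The size of the numerators enters through the next lemma.

\begin{lemma}\label{lem-disp}
Let $A\subset\{2,\ldots,N\}\backslash E_0$. Suppose that for each $n\in A$, writing $n=pm$ with $p=P(n)$, either
\begin{enumerate}
\item $m>pL^{13}$, or
\item $m\geq\abs{a_n}L^{30}$ and $m$ has a prime factor greater than $L^{30}$.
\end{enumerate}
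Then $A$ is dispersed.
\end{lemma}
\begin{proof}
By \eqref{eq-top} we need only consider $q=p$ prime, and every $(p,t)$-short element $pm$ has $P(pm)=p$ and satisfies (2). Fix $p$ and $t\not\equiv0\pmod p$. We will show that there are $O(ML^{-15})$ such elements with $m\in[M,2M)$. Summing over $O(L)$ dyadic ranges then gives $\sum1/m\ll L^{-14}$, which is more than enough.

If $n=pm$ is $(p,t)$-short then there is an integer $j\equiv ta_n\overline m\pmod p$ with $0<\abs j\leq pL^{13}/m$. Write $m=rv$ with $r>L^{30}$ prime, so that $v\leq2ML^{-30}$ and $p\nmid v$. The point $(a_n,jm)$ belongs to the lattice
\[\Lambda_v=\{(a,x)\in\bbz^2:x\equiv ta\!\!\pmod p\textrm{ and }v\mid x\},\]
which has determinant $pv$. It also lies in the box $\abs a\leq2ML^{-30}$, $\abs x\leq pL^{13}$, which has area $8MpL^{-17}$.

Suppose that the non-zero points of $\Lambda_v$ in this box lie on exactly $k$ lines through the origin. If $k\geq2$, choose a pair of opposite points on each line. Together with the origin, consecutive points form $2k$ non-overlapping triangles inside the box, each of area at least $pv/2$. Hence in all cases $k\leq1+8ML^{-17}/v$.

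Let $(a_0,x_0)$ generate the points of $\Lambda_v$ on the line through $(a_n,jm)$, say $(a_n,jm)=c(a_0,x_0)$. As $r\nmid a_n$ we have $r\nmid c$, and so $r\mid x_0$. Since $0<\abs{x_0}\leq NL^{13}$, there are at most $L$ possibilities for $r$ once $v$ and the line are known. The number of $m$ is therefore at most
\[L\sum_{v\leq2ML^{-30}}\brac{1+\frac{8M}{L^{17}v}}\ll ML^{-15}.\qedhere\]
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq-rec}]
Write each $n\in A$ as $pm$ with $p=P(n)$. Remove from $A$ the elements of $E_0$, and those for which $m$ has no prime factor greater than $L^{30}$. This reduces $R(A)$ by $O(\ell^2)$. Next remove the elements with $m\leq n^{\theta^*}L^{30}$. These have $m\leq\min(N/p,p^\beta L^{60})$, so by \eqref{eq-beta} their reciprocal sum is at most $\delta(\theta)L+O(\ell^2)$.

The remaining elements satisfy condition (2) of Lemma~\ref{lem-disp} if $\theta\leq1/2$, and condition (1) if $\theta>1/2$. They thus form a dispersed set, whose reciprocal sum is $O(\ell^2)$ by Lemma~\ref{lem-sparse}.
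\end{proof}

For \eqref{eq-card} and Theorem~\ref{th-dens} we need to reach the hypotheses of Proposition~\ref{prop-main} while keeping nearly all of a dense set. We use the standard sieve bound (a consequence of \cite[Theorem 3.6]{MV}) that, for any set $\mathcal P$ of primes up to $N$,
\begin{equation}\label{eq-sieve}
\#\{n\leq N:p\nmid n\textrm{ for all }p\in\mathcal P\}\ll Ne^{-R(\mathcal P)}.
\end{equation}

\begin{lemma}\label{lem-dense}
Let $0<\alpha<1$, and let $N$ be sufficiently large in terms of $\alpha$. Suppose that $A\subset\{1,\ldots,N\}$, and that $\abs{a_n}\leq n^\theta$ and $P(n)\leq N^{1-\theta^*}$ for all $n\in A$. Then there are $y\geq L^{30}$ and $B\subset A\cap[\alpha N,N]$, with $\abs{A\backslash B}\leq4\alpha N$, which satisfy conditions (1)--(4) of Proposition~\ref{prop-main}.
\end{lemma}
\begin{proof}
Let $0<\gamma<1/6$ be small in terms of $\alpha$, and let $y=N^\gamma$. The primes in $(y,N]$ have reciprocal sum $v=\log(1/\gamma)+o(1)$. Discard all $n<\alpha N$, and also those $n$ which
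\begin{itemize}
\item have a prime factor in $[N^{1/2-\gamma},N^{1/2}]$ or in $[N^{1-\theta^*-\gamma},N^{1-\theta^*}]$,
\item are divisible by a non-prime $q>N^{1/3}$, or
\item have no prime factor in $(y,N^{\sqrt\gamma}]$, or none in $(N^{\sqrt\gamma},N]$.
\end{itemize}
By Mertens' estimates and \eqref{eq-sieve}, these three classes contain $O(\sqrt\gamma N)$ integers, so at most $2\alpha N$ elements have been discarded in all.

If $n$ remains then every prime power $q\neq P(n)$ dividing $n$ is at most $N^{1/2-\gamma}$, and so $n\notin E_0$. Moreover $n$ has two distinct prime factors greater than $y$, and $P(n)\leq N^{1-\theta^*-\gamma}$, whence $n/P(n)\geq\alpha N^{\theta^*+\gamma}$. The remaining set is therefore dispersed by Lemma~\ref{lem-disp}, using its condition (2) if $\theta\leq1/2$ and its condition (1) otherwise.

Call this set $B$ and let $\lambda=\alpha/v$. We shrink $B$ by the following two operations until neither is possible:
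\begin{itemize}
\item if $q\in\cQ_B$ has $R(B;q)<2/L$, delete $B_q$;
\item if $U\subset V_B$, and the elements of $B$ with a prime factor in $U$ have reciprocal sum less than $\lambda R(U)$, delete them.
\end{itemize}
Each $q$ is used at most once in the first operation, and each prime at most once in the second. The reciprocal sum deleted is thus at most $4\ell/L+\lambda v\leq2\alpha$, which accounts for at most $2\alpha N$ elements. The final set $B$ satisfies (1)--(3).

For (4), let $V_B=U\sqcup U'$ with $R(U)\leq R(U')$, and define $B[U]$ as in the proof of Lemma~\ref{lem-sparse}. Each element of $B[U]$ is divisible by two distinct primes from $U$, so $\abs{B[U]}\leq NR(U)^2$. Since $R(U)\leq v/2$, the bound \eqref{eq-sieve} also gives $\abs{B[U]}\ll Ne^{-v/2}$. Taking the geometric mean,
\[R(B[U])\leq\frac{\abs{B[U]}}{\alpha N}\ll\alpha^{-1}e^{-v/4}R(U),\]
and hence $R(B[U])\leq\lambda R(U)/2$ if $\gamma$ is small enough. The elements with a prime factor in $U$ have reciprocal sum at least $\lambda R(U)$. Those with prime factors in both parts therefore contribute at least $\lambda R(U)/2\geq R(U)/L$.
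\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq-card}]
Let $F$ be the set of $n\leq N$ with $P(n)\leq N^{1-\theta^*}$. By \eqref{eq-dick} and partial summation, for any fixed $c\in(0,1)$,
\begin{equation}\label{eq-smooth}
\abs{F\cap(cN,N]}=(\sigma(1-c)+o(1))N\quad\textrm{and}\quad R(F\cap(cN,N])=\sigma\log(1/c)+o(1).
\end{equation}
Apply Lemma~\ref{lem-dense} to $A\cap F$. The resulting $B$ has $R(B)<1+2/L$ by Corollary~\ref{cor-main}. Among subsets of $F$ of a given size, the one consisting of the largest elements has the least reciprocal sum. It follows that $\abs B\leq\abs{F\cap(cN,N]}$ for any fixed $c<e^{-1/\sigma}$, and so
\[\abs A\leq\brac{1-\sigma+\sigma(1-c)+4\alpha+o(1)}N.\]
Now let $\alpha\to0$ and $c\to e^{-1/\sigma}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-dens}}

A set of positive upper density may have only a small reciprocal sum at each scale. As in \cite{Bl}, we obtain fractions of bounded denominator from many scales and then combine them. For the second step we use the following theorem of Shepherdson \cite{Sh}.

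\begin{lemma}\label{lem-shep}
If $Y$ is a subset of density at least $\eta>0$ in a finite cyclic group $H$, then some non-empty sum of at most $\lceil1/\eta\rceil$ elements of $Y$, with repetition allowed, is zero.
\end{lemma}
\begin{proof}
Scherk's theorem \cite{Sc} states that $\abs{X+X'}\geq\abs X+\abs{X'}-1$ if $X$ and $X'$ both contain $0$ and the only solution of $x+x'=0$ is $x=x'=0$. If the lemma were false then, by induction, the $k$-fold sumset of $Y\cup\{0\}$ would have at least $k\abs Y+1$ elements for all $k\leq\lceil1/\eta\rceil$. For $k=\lceil1/\eta\rceil$ this exceeds $\abs H$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{th-dens}]
The integers with $P(n)>n^{1-\theta^*}$ have density $\delta(\theta)$ by \eqref{eq-dick}, so the first hypothesis implies the second. We may therefore assume that $P(n)\leq n^{1-\theta^*}$ for all $n\in A$, and that for some $\alpha>0$ there are arbitrarily large $N$ with $\abs{A\cap[1,N]}\geq8\alpha N$.

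Fix $0<\eta<\alpha/2$ with $(1+\eta)(1+2\eta)\leq1+\epsilon$. Let $D$ be the product of the primes up to a bound so large that the integers with $(n,D)<\eta^{-2}$ have density less than $\alpha$.

For large $N$ as above, apply Lemma~\ref{lem-dense} and then Proposition~\ref{prop-main}. We have $\abs B\geq4\alpha N$ and $\abs{B\backslash B'}\leq N/L$, so at least $2\alpha N$ elements of $B'$ satisfy $(n,D)\geq\eta^{-2}$. Among these choose disjoint $\{n_0\}$, $T_1$, and $T_2$ with
\[\eta\leq R(T_1)\leq\eta+o(1)\quad\textrm{and}\quad\eta^2\leq R(T_2)\leq\eta^2+o(1).\]
Let $H=Z_{(D,Q)}$. The set $X=a_{n_0}/n_0+\Sigma(C_1\cup T_1)$ has density at least $\eta$ in $Z_Q$, and hence in some coset $x+H$. On the other hand, $\sum_{n\in T_2}(n,D)/n\geq1$, so $\Sigma(C_2\cup T_2)$ contains some $x'\in-x+H$. Thus $Y=(X+x')\cap H$ has density at least $\eta$ in $H$. Each element of $Y$ is congruent to $\sum_{n\in S}a_n/n$ for some non-empty $S\subset A\cap[\alpha N,N]$ with $R(S)\leq\eta+2\eta^2$.

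There are only finitely many possible pairs $Y\subset H\subset Z_D$. One pair therefore arises for infinitely many $N$, and we may take the corresponding intervals $[\alpha N,N]$ to be disjoint. Take the vanishing sum provided by Lemma~\ref{lem-shep}, and represent each of its terms in a different interval. The union of these representations is an integral set, with reciprocal sum at most $(1/\eta+1)(\eta+2\eta^2)\leq1+\epsilon$.
\end{proof}

\section{A covering argument}\label{sec-cover}

In this section $G$ is any finite abelian group, and its characters are viewed as homomorphisms $\chi:G\to\mathbb{R}/\bbz$. Given a non-empty finite family $(g_i)_{i\in I}$ in $G$, and $J\subset I$, we write
\[\Sigma(J)=\Big\{\sum_{i\in S}g_i:S\subset J\Big\}\quad\textrm{and}\quad w_J(\chi)=\sum_{i\in J}\norm{\chi(g_i)}.\]
The reason that first powers suffice below is that a set which is almost invariant under $g$ is also almost invariant under small multiples of $g$. Those multiples can be used in the analysis, even though they are not available as summands.

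\begin{lemma}\label{lem-cover}
Suppose that every $g_i$ has order at most $N$, where $N\geq2$. Let $K\geq1$ and $0<\tau\leq1/2$. If $E\subset I$ contains each index independently with probability $1-e^{-\tau}$, then
\[\mathbb{P}\brac{\abs{\Sigma(E)}\leq\tfrac12\abs G}\leq4\sum_{\chi\neq0}e^{-w_I(\chi)/4K}+2(\log\abs G)\exp\brac{-\frac{\tau K}{3\log N}}.\]
\end{lemma}
\begin{proof}
Call $J\subset I$ \emph{rich} if $\sum_{\chi\neq0}e^{-w_J(\chi)/K}\leq1/4$. For non-empty $X\subset G$ let $b(g)=\abs{(X+g)\backslash X}/\abs X$. We claim that if $J$ is rich and $\abs X\leq\abs G/2$ then
\begin{equation}\label{eq-iso}
\sum_{i\in J}\log(1+b(g_i))\geq\kappa\log\frac{\abs G}{\abs X},\quad\textrm{where }\kappa=\frac{K}{3\log N}.
\end{equation}

Write $e(x)=e^{2\pi ix}$ and let
\[\mu(\chi)=\frac{1}{\abs G\abs X}\Big\lvert\sum_{x\in X}e(\chi(x))\Big\rvert^2\leq\frac{\abs X}{\abs G}.\]
By Parseval's identity $\mu$ is a probability measure, and
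\[\sum_\chi\mu(\chi)\abs{1-e(\chi(g))}^2=2b(g).\]
The function $b$ is subadditive and $\abs{1-e(x)}\geq4\norm x$. For every integer $k\geq1$, therefore,
\[\sum_\chi\mu(\chi)\frac{\norm{k\chi(g)}^2}{k}\leq\frac{b(kg)}{8k}\leq\frac{b(g)}{8}.\]
If $\chi(g_i)\neq0$ then $\norm{\chi(g_i)}\geq1/N$, so there is a power of two $1\leq k\leq N/2$ with $1/4<k\norm{\chi(g_i)}\leq1/2$. For this $k$ we have $\norm{\chi(g_i)}\leq4\norm{k\chi(g_i)}^2/k$. Summing over the at most $2\log N$ powers of two in this range, and over $i\in J$, gives
\[\sum_\chi\mu(\chi)w_J(\chi)\leq(\log N)\sum_{i\in J}b(g_i).\]
In the other direction, Jensen's inequality and the richness of $J$ give
\[\log\frac{\abs G}{\abs X}-\frac1K\sum_\chi\mu(\chi)w_J(\chi)\leq\sum_{\mu(\chi)>0}\mu(\chi)\log\frac{e^{-w_J(\chi)/K}}{\mu(\chi)}\leq\log\frac54.\]
Since $\log\frac54\leq\frac13\log2$, it follows that $\sum_{i\in J}b(g_i)\geq2\kappa\log(\abs G/\abs X)$. This proves \eqref{eq-iso}, as $\log(1+b)\geq b/2$ for $0\leq b\leq1$.

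Now let $i_1,i_2,\ldots$ be independent uniformly random elements of $I$, and let $E_s=\{i_1,\ldots,i_s\}$. Define $Y_s=\log(\abs G/\abs{\Sigma(E_s)})$ if $I\backslash E_s$ is rich and $\abs{\Sigma(E_s)}\leq\abs G/2$, and $Y_s=0$ otherwise. If either condition fails then it fails at all later times. Adding a new index $i$ multiplies the size of $X=\Sigma(E_s)$ by $1+b(g_i)$, so \eqref{eq-iso} with $J=I\backslash E_s$ implies that
\[0\leq\mathbb{E}(Y_{s+1}\mid i_1,\ldots,i_s)\leq(1-\kappa/\abs I)Y_s.\]
If $\kappa>\abs I$ this forces every $Y_s$ to vanish. Otherwise $\mathbb{E}Y_s\leq(1-\kappa/\abs I)^s\log\abs G$.

Take $s$ to be an independent Poisson variable with mean $\tau\abs I$. Then $E_s$ has the same distribution as $E$, and in both cases $\mathbb{E}Y_s\leq e^{-\tau\kappa}\log\abs G$. A non-zero $Y_s$ is at least $\log2$, so $\mathbb{P}(Y_s\neq0)\leq2e^{-\tau\kappa}\log\abs G$.

It remains to bound the probability that $I\backslash E$ is not rich. This set contains each index independently with probability $e^{-\tau}\geq1/2$, and $1-\frac12(1-e^{-x})\leq e^{-x/4}$ for $0\leq x\leq1$. Hence $\mathbb{E}e^{-w_{I\backslash E}(\chi)/K}\leq e^{-w_I(\chi)/4K}$, and Markov's inequality completes the proof.
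\end{proof}

\section{Technical lemmas}\label{sec-tech}

Let $B$, $y$, and $Q$ be as in Proposition~\ref{prop-main}. The characters of $Z_Q$ are the maps $x\mapsto hx$ with $h\in\bbz/Q\bbz$, and we define the \emph{width} of $h$ to be
\[w(h)=\sum_{n\in B}\norm{\frac{ha_n}{n}}.\]
In order to apply Lemma~\ref{lem-cover} we must show that few $h$ have small width. Two observations will be used repeatedly. First, if $n=qu\in B_q$ and $u\mid h$, then
\begin{equation}\label{eq-local}
\norm{\frac{ha_n}{n}}=\norm{\frac{ha_n\overline u}{q}}.
\end{equation}
Secondly, by conditions (1) and (2), if $q\in\cQ_B$ and $q\nmid t$ then
\begin{equation}\label{eq-long}
\sum_{\substack{qu\in B_q\\ qu\textrm{ not }(q,t)\textrm{-short}}}\frac1u\geq\frac1L.
\end{equation}
Every $u$ occurring in this sum is greater than $L^{13}$.

\begin{lemma}\label{lem-count}
If $W\geq L^{11}$ then the number of $h$ with $w(h)\leq W$ is at most $\exp(O(W/L^7))$.
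\end{lemma}
\begin{proof}
Let $\mathcal Z$ be a random set containing each $u\leq N$ independently with probability $\min(1,4L^2/u)$, so that $\mathbb{E}\abs{\mathcal Z}\leq8L^3$. Say that $\mathcal Z$ is \emph{separating} if, for every $q\in\cQ_B$ and $t\not\equiv0\pmod q$, it contains some $u$ occurring in \eqref{eq-long}. Each of the at most $N^2$ pairs $(q,t)$ fails with probability at most $e^{-4L}=N^{-4}$. Thus $\mathcal Z$ is separating with probability at least $1-N^{-2}$.

Say that $q\in\cQ_B$ is \emph{bad} for $h$ if there is some $u\in\mathcal Z$ with $n=qu\in B_q$ and $\norm{ha_n/n}>L^{13}/2u$. If $w(h)\leq W$, the expected number of bad $q$ is at most
\[\sum_{q\in\cQ_B}\sum_{n=qu\in B_q}\frac{4L^2}{u}\cdot\frac{2u}{L^{13}}\norm{\frac{ha_n}{n}}\leq8WL^{-10},\]
since each $n$ lies in at most $L$ of the sets $B_q$. By Markov's inequality and averaging over $h$, we can fix a separating $\mathcal Z$ with $\abs{\mathcal Z}\leq32L^3$ for which at least a third of the $h$ with $w(h)\leq W$ have at most $32WL^{-10}$ bad prime powers.

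For each such $h$, record its residues modulo those $u\in\mathcal Z$ which divide $Q$, the set of $q$ which are bad for it, and its residues modulo these $q$. The number of possible records is at most
\[N^{32L^3}(N^2+1)^{32WL^{-10}}\leq\exp(O(W/L^7)).\]
It therefore suffices to show that the record determines $h$.

Suppose that $h\neq h'$ have the same record, and choose $q\in\cQ_B$ not dividing $t=h-h'$. As $\mathcal Z$ is separating, there is some $u\in\mathcal Z$ such that $n=qu\in B_q$ is not $(q,t)$-short. The records agree, so $u\mid t$, and \eqref{eq-local} gives $\norm{ta_n/n}>L^{13}/u$. By the triangle inequality $q$ is bad for $h$ or $h'$. But then both records contain the residue modulo $q$, so $q\mid t$, a contradiction.
\end{proof}

Frequencies of very small width do exist; for unit fractions, $h=1$ is an example. We use condition (4) to show that each of them is divisible by very few of the primes in $V_B$.

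\begin{lemma}\label{lem-rigid}
Suppose that $h\neq0$ and $w(h)\leq2L^{11}$. Then the elements of $B$ which share a prime factor greater than $y$ with $h$ have reciprocal sum at most $4L^{-17}$.
\end{lemma}
\begin{proof}
Let $U=\{p\in V_B:p\mid h\}$ and $U'=V_B\backslash U$, and let $F=\{n\in B:n\nmid h\}$. If $n\in F$ has a prime factor in $U$ then $\norm{ha_n/n}\geq y/n$, so such $n$ have reciprocal sum at most $w(h)/y\leq2L^{-19}$. They include all elements with prime factors in both $U$ and $U'$. Condition (4) therefore gives
\[\min(R(U),R(U'))\leq2L^{-18}.\]
If $R(U)\leq2L^{-18}$ then the lemma follows from \eqref{eq-mult}. We suppose instead that $R(U')\leq2L^{-18}$, and derive a contradiction.

By condition (3) and \eqref{eq-mult} we have $R(F)\leq2L^{-19}+4L^{-17}\leq5L^{-17}$. Let $\mathcal D=\{q\in\cQ_B:q\nmid h\}$, which is non-empty because $h\neq0$. Since $B_q\subset F$ for each $q\in\mathcal D$, condition (2) yields
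\[\frac2LR(\mathcal D)\leq\sum_{q\in\mathcal D}R(B_q)\leq L\,R(F),\]
and so $R(\mathcal D)\leq3L^{-15}$.

Fix $q\in\mathcal D$, and consider the sum \eqref{eq-long} with $t=h$. Any $u$ in this sum which does not divide $h$ is a multiple of an element of $\mathcal D$, so by \eqref{eq-mult} these $u$ contribute at most $6L^{-14}$. For every other $u$, the identity \eqref{eq-local} shows that $qu$ contributes more than $L^{13}/u$ to $w(h)$. Hence
\[w(h)\geq L^{13}\brac{L^{-1}-6L^{-14}}>2L^{11},\]
contrary to our hypothesis.
\end{proof}

\begin{lemma}\label{lem-narrow}
There are at most $48L^{12}$ frequencies $h$ with $w(h)\leq L^{11}$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the set of these frequencies. Write $k=\abs{\mathcal H}$, $\rho=R(B)\in[1/L,2L]$, and $J=2L^{11}/\rho$. For $h\in\mathcal H$ let $j_n(h)$ be the residue of $ha_n$ modulo $n$ in $(-n/2,n/2]$, and let $c(n,j)$ count the $h\in\mathcal H$ with $j_n(h)=j$. Since $\sum_{n\in B}\abs{j_n(h)}/n\leq L^{11}$, the $n$ with $\abs{j_n(h)}\leq J$ have reciprocal sum at least $\rho/2$. Therefore
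\[\sum_{n\in B}\sum_{\abs j\leq J}\frac{c(n,j)}{n}\geq\frac{k\rho}{2}.\]
If $h\neq h'$ and $j_n(h)=j_n(h')$ then $n\mid h-h'$. By condition (3) and Lemma~\ref{lem-rigid}, applied to $h-h'$, such $n$ have reciprocal sum at most $4L^{-17}$. The Cauchy--Schwarz inequality now gives
\[\frac{k^2\rho^2}{4}\leq(2J+1)\rho\sum_{n\in B}\sum_j\frac{c(n,j)^2}{n}\leq6L^{11}\brac{k\rho+4k^2L^{-17}}.\]
As $24L^{-6}\leq\rho^2/8$, we conclude that $k\leq48L^{11}/\rho\leq48L^{12}$.
\end{proof}

\section{An iterative procedure}\label{sec-iter}

The previous two sections allow us to cover $Z_Q/Z_p$, for most $p\in V_B$, using a negligible part of $B$. The following lemma then fills up the cosets one element at a time. It loses nothing, which is why we obtain sharp constants.

\begin{lemma}\label{lem-coset}
Let $X_1$ and $X_2$ be subsets of a finite abelian group $G$, and let $g_1,\ldots,g_k\in G$ have orders $d_1,\ldots,d_k$. Suppose that $X_1+\langle g_i\rangle=X_2+\langle g_i\rangle=G$ for every $i$. Then
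\[X_1+X_2+\{0,g_1\}+\cdots+\{0,g_k\}\]
has density at least $\min(1,\sum1/d_i)$ in $G$.
\end{lemma}
\begin{proof}
Let $Y_0=X_1$ and $Y_i=Y_{i-1}+\{0,g_i\}$. If some $Y_{i-1}$ contains a whole coset of $\langle g_i\rangle$, then $Y_{i-1}+X_2=G$ and there is nothing more to prove. Otherwise, for every $i$, the set $Y_{i-1}$ meets each coset of $\langle g_i\rangle$ in a non-empty proper subset. Such a subset is not invariant under $g_i$, so $Y_i$ gains at least one new element in each of these $\abs G/d_i$ cosets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
Call $p\in V_B$ \emph{exceptional} if it divides some non-zero $h\in\bbz/Q\bbz$ with $w(h)\leq L^{11}$. By Lemmas~\ref{lem-rigid} and~\ref{lem-narrow}, the set $B^*$ of elements of $B$ with an exceptional prime factor has $R(B^*)\leq192L^{-5}$.

Let $p\in V_B$ be non-exceptional. The characters of $Z_Q/Z_p$ correspond to the $h$ divisible by $p$, so all the non-trivial ones have width greater than $L^{11}$. Splitting the widths into dyadic ranges and using Lemma~\ref{lem-count},
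\[\sum_{\substack{h\neq0\\ p\mid h}}e^{-w(h)/4L^6}\leq\sum_{j\geq0}\exp\brac{O(2^jL^4)-2^jL^5/4}\leq N^{-2}.\]

Let $\tau=L^{-3}$. Choose disjoint random sets $F_1,\ldots,F_8\subset B$ by placing each $n\in B$, independently of the other elements, in $F_i$ with probability $1-e^{-\tau}$ for each $i$, and otherwise in none of them. We apply Lemma~\ref{lem-cover} in $Z_Q/Z_p$ with $K=L^6$, noting that $\log Q\leq NL$. For each $i$ and each non-exceptional $p$, the image of $\Sigma(F_i)$ has density greater than $1/2$ except with probability at most
\[4N^{-2}+2NLe^{-L^2/3}\leq5N^{-2}.\]
Furthermore, the expected value of $R(F_1\cup\cdots\cup F_8)$ is at most $16L^{-2}$. By the union bound and Markov's inequality, we may fix the $F_i$ so that all of these images have density greater than $1/2$, and $R(F_1\cup\cdots\cup F_8)\leq1/2L$.

Two subsets of a finite abelian group, each of density greater than $1/2$, have the whole group as their sumset. Hence the four sets $X_i=\Sigma(F_{2i-1}\cup F_{2i})$ satisfy $X_i+Z_p=Z_Q$ for every non-exceptional $p\in V_B$. Put
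\[C_1=F_1\cup\cdots\cup F_4,\quad C_2=F_5\cup\cdots\cup F_8,\quad B'=B\backslash(C_1\cup C_2\cup B^*),\]
so that $R(B\backslash B')\leq1/L$. By condition (3), every $n\in B'$ has a non-exceptional prime factor $p\in V_B$. As $\langle a_n/n\rangle=Z_n$ contains $Z_p$, we have $X_i+\langle a_n/n\rangle=Z_Q$ for $1\leq i\leq4$.

Finally, $\Sigma(C_1)=X_1+X_2$ and $\Sigma(C_2)=X_3+X_4$, and the image of $a_n/n$ in $Z_Q/Z_{(D,Q)}$ has order $n/(n,D)$. The proposition follows on applying Lemma~\ref{lem-coset} in this quotient.
\end{proof}

\appendix

\section{The lower bounds}\label{app}

All of our constructions rest on the following observation, in which $\{x\}$ is the fractional part of $x$. Suppose that $S$ is integral, and that a prime $p$ divides some element of $S$, but $p^2$ divides none. Multiplying $\sum_{n\in S}a_n/n$ by $p$ and reducing modulo $p$ shows that $\sum_{pm\in S}a_{pm}\overline m\equiv0\pmod p$. No term of this sum is zero modulo $p$, and therefore
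\begin{equation}\label{eq-obst}
\sum_{pm\in S}\left\{\frac{ta_{pm}\overline m}{p}\right\}\geq1\quad\textrm{for every }t\not\equiv0\pmod p.
\end{equation}

\begin{proof}[Proof of the converse in Theorem~\ref{th-inv}]
For each $p$, divide the elements with $P(n)=p$ into at most $4L^2$ classes, according to a choice of $t\in\pm T_p$ with $\{ta_n\overline m/p\}\leq\min(1/2,L^{13}/m)$. In each class these fractional parts add up to at most $2L^{14}$. A class can thus be divided greedily into $O(L^{14})$ groups, in each of which they add up to less than $1$. For each $i$, take the union over $p$ of the $i$th group belonging to $p$. This gives $O(L^{16})$ sets. An integral subset of one of them would contradict \eqref{eq-obst} at the largest prime dividing any of its elements.
\end{proof}

For unrestricted numerators, a free set of density $\log2$ is easy to write down: take all $n=pm$ with $m<p$, and choose $a_n\equiv m\pmod p$ and $a_n\equiv1\pmod m$. To achieve the same with small numerators, we choose $t$ at random. We will use Iwaniec's theorem \cite{Iw} that, for some absolute constant $C$, every interval of length $C(\log2m)^2$ contains an integer coprime to $m$.

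\begin{lemma}\label{lem-const}
Let $0<\theta\leq1/2$, let $\beta=\theta/(1-\theta)$, and let $p$ be a sufficiently large prime. There is some $t\not\equiv0\pmod p$ such that, for all $m\leq p^\beta(\log p)^{-30}$ outside a set of reciprocal sum $O((\log p)^{-5})$, there is an integer $a$ with
\[(a,pm)=1,\quad\abs a\leq(pm)^\theta,\quad\textrm{and}\quad\left\{\frac{ta\overline m}{p}\right\}\leq\frac{1}{2m\log p}.\]
\end{lemma}
\begin{proof}
By averaging, it is enough to show that for each $m$ a suitable $a$ exists for all but $O(p(\log p)^{-6})$ values of $t$. Let $X=m(\log p)^{15}$ and $J=p/(2m\log p)$. Our bound on $m$ ensures that $X\leq(pm)^\theta<p$. Equip the lattice
\[\Lambda=\{(a,j)\in\bbz^2:j\equiv ta\overline m\!\!\pmod p\}\]
with the norm $\max(\abs a/X,\abs j/J)$. By Minkowski's second theorem, its successive minima satisfy $\lambda_1\lambda_2\leq p/XJ=2(\log p)^{-14}$.

A non-zero point of $\Lambda$ of norm at most $1$ has both coordinates non-zero modulo $p$, and so determines $t$. It follows that $\lambda_1\leq(\log p)^{-10}$ for at most $4XJ(\log p)^{-20}=2p(\log p)^{-6}$ values of $t$. For any other $t$ we have $\lambda_2\leq2(\log p)^{-4}$, so $\Lambda$ has a basis $(b_1,j_1),(b_2,j_2)$ of vectors of norm $O((\log p)^{-4})$.

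The first coordinate maps $\Lambda$ onto $\bbz$, so $b_1$ and $b_2$ are coprime. Thus no prime dividing $b_1$ divides any $kb_1+b_2$. Modulo the product of the remaining primes dividing $m$, the values $kb_1+b_2$ are a unit multiple of consecutive integers. Iwaniec's theorem therefore provides $k=O((\log p)^2)$ with $kb_1+b_2$ coprime to $m$. The point $(a,j)=\pm(kb_1+b_2,kj_1+j_2)$ is non-zero and has norm less than $1$. Choosing the sign so that $j>0$, we have $\{ta\overline m/p\}=j/p\leq J/p$, as required.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{th-dens} and~\ref{th-quant}]
We may assume that $\theta\leq1/2$. If $\theta=0$, let $A^{(\theta)}$ be empty. Otherwise let $A^{(\theta)}$ consist of all the products $pm$ supplied by Lemma~\ref{lem-const}, with the numerators found there. Each has $m<p$, and $\sum_{m<p}1/(2m\log p)<1$. Applying \eqref{eq-obst} at the largest prime occurring in a putative integral subset, we see that $A^{(\theta)}$ is free.

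Suppose that $\theta>0$. The products excluded in Lemma~\ref{lem-const} have reciprocal sum $\ll\sum_p1/(p(\log p)^5)\ll1$, and in particular have density zero. Apart from these, $A^{(\theta)}$ contains every large $n$ with $P(n)\geq n^{1-\theta}(\log n)^{30}$. It contains only $n$ with $P(n)\geq n^{1-\theta}$, so by \eqref{eq-dick} its density is $\delta(\theta)$. Moreover, by \eqref{eq-beta},
\[R(A^{(\theta)}\cap[1,N])\geq\sum_{p\leq N}\frac{\log\min(N/p,p^\beta)-30\ell}{p}-O(1)\geq\delta(\theta)L-O(\ell^2).\]
Both conclusions are trivial if $\theta=0$. This completes the proofs of Theorem~\ref{th-dens} and \eqref{eq-rec}.

For \eqref{eq-card}, fix $c\in(e^{-1/\sigma},1)$ and take
\[A=\{n\in A^{(\theta)}:n\leq N,\ P(n)>N^{1-\theta}\}\cup\{cN<n\leq N:P(n)\leq N^{1-\theta}\},\]
giving the numerator $1$ to every element of the second set. By \eqref{eq-dick} and \eqref{eq-smooth}, $\abs A=(1-\sigma c+o(1))N$. An integral subset cannot meet the first set: its largest prime would then divide no element of the second, and \eqref{eq-obst} would fail. Nor can it lie inside the second set, whose reciprocal sum is $\sigma\log(1/c)+o(1)<1$. Hence $A$ is free, and letting $c\to e^{-1/\sigma}$ finishes the proof.
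\end{proof}

\end{document}
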